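\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\W}{\mathcal{W}_p^p}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textbf{#1.} }{\hfill$\Box$\par\medskip}

\title{Necessary and sufficient conditions in the Central Limit Theorem for $L_p$ transportation cost on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

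\begin{abstract}
We characterize the pairs of distributions on the real line for which the empirical $L_p$ transportation cost, $p\geq 1$, satisfies the Central Limit Theorem with its natural variance. The result covers one and two samples, and centering at either the expected or the population cost. Neither moments of order $2p$ nor continuity of a quantile function is necessary. When moments of order $2p$ are finite we show that the fluctuations always have a limit law, which for $p>1$ is Gaussian exactly when the two quantile functions have no common jump. We also find the exact condition for the bias to be negligible, and widen the range of validity of a similarity test used in fair learning.
\end{abstract}

\section{Introduction}

The cost of transporting a random sample onto a fixed law, or onto a second sample, has been studied in probability since the early work on optimal matching \cite{AKT}. On the real line, with cost $|x-y|^p$, $p\geq1$, the minimal transportation cost between two distribution functions (d.f.'s) $F$ and $G$ is
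$$\W(F,G)=\int_0^1|F^{-1}(t)-G^{-1}(t)|^p\,dt,$$
where $F^{-1},G^{-1}$ are the left-continuous quantile functions. Let $F_n$ and $G_m$ be the empirical d.f.'s of independent i.i.d.\ samples $X_1,\dots,X_n$ from $F$ and $Y_1,\dots,Y_m$ from $G$. For which pairs $(F,G)$ do $\W(F_n,G)$ and $\W(F_n,G_m)$ obey the Central Limit Theorem (CLT)?

Limit laws for $F=G$ go back to \cite{BGM,BGU}. For general $F,G$ and $p>1$, del Barrio, Gordaliza and Loubes \cite[Theorem 2.2]{BGL} proved that
\begin{equation}\label{old}
\sqrt n\big(\W(F_n,G)-E\W(F_n,G)\big)\to_w N(0,\sigma^2),
\end{equation}
with $\sigma^2$ the variance of an optimal transport potential. They assume that $F$ and $G$ have finite moments of order $2p$ and that $G^{-1}$ is continuous; with two samples, both quantile functions must be continuous. Versions in $\mathbb{R}^d$ appear in \cite{BL,BGSL}, again with at least $2p$ moments and a connected support. The recent survey \cite[Section 2]{survey} states the one-dimensional theorem under the hypotheses of \cite{BGL} and adds the case $p=1$. Disconnected supports, which can produce non-Gaussian limits, have been treated for discrete laws \cite{SM,TSM} and for bounded costs \cite{HKMS}.

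For inference one needs to center (\ref{old}) at $\W(F,G)$. This was done in \cite{BGL} for $p\geq 2$ under four further conditions on a smooth $F$, and the search for sharper conditions was left there as an open question. Weaker sufficient conditions are given in \cite{RBL,survey}, and a different set in \cite{BFK,BF}. All of them require a regular density. For compact supports, \cite{HKMS} needs no density.

In this paper we replace these sufficient conditions by necessary and sufficient ones, for both centerings (Theorem \ref{main}) and for the bias itself (Proposition \ref{bias}). The conditions are deterministic. They measure how much mass an explicit measure on the unit square puts near the diagonal and near its two ends. Three consequences show how they compare with earlier work.
\begin{itemize}
\item Under moments of order $2p$ alone, the left-hand side of (\ref{old}) always converges in law. For $p>1$ the limit is Gaussian if and only if $F^{-1}$ and $G^{-1}$ have no common jump.
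\item If there is no common jump, moments of order $2p+\delta$ suffice for centering at $\W(F,G)$, with no smoothness at all. This is false for $\delta=0$, even with continuous quantile functions.
\item The CLT can hold, with either centering, when both moments of order $2p$ are infinite.
\end{itemize}

The results are stated in Section \ref{s:main}. Section \ref{s:ex} contains examples which separate the different conditions, and Section \ref{s:fair} returns to the fairness test of \cite{BGL}. The longer proofs are in the Appendix.

\section{CLT for $L_p$ transportation cost}\label{s:main}

We write $\FF_r$ for the set of d.f.'s with finite moment of order $r$. Throughout, $p\geq1$ and $F,G\in\FF_p$. Let $h(x)=|x|^p$, let $h'$ be its right derivative, and put $\ell(s,t)=h(F^{-1}(s)-G^{-1}(t))$. For $0<t<1$ define
\begin{equation}\label{phi}
\varphi(t)=\int_{F^{-1}(1/2)}^{F^{-1}(t)}h'\big(x-G^{-1}(F(x))\big)\,dx,\qquad \psi(t)=\ell(t,t)-\varphi(t).
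\end{equation}
The function $\varphi$ is the $c_p(\cdot;F,G)$ of \cite{BGL}. We also define a measure $\nu$ on $(0,1)^2$ by
$$\nu(\Lambda)=\begin{cases}\displaystyle p(p-1)\iint \one_\Lambda(F(x),G(y))\,|x-y|^{p-2}\,dx\,dy,&p>1,\\[2mm]
\displaystyle 2\int \one_\Lambda(F(x),G(x))\,dx,&p=1.\end{cases}$$
Its restriction to the diagonal $\DD=\{u=v\}$, seen as a measure on $(0,1)$, is denoted by $\nu_0$. Writing a convex cost in terms of its mixed derivative is a classical device, see \cite{CSS} and \cite[Section 2]{BoLe}. We use it in the following form.

\begin{Lemma}\label{slack}
Let $D(s,t)=\ell(s,t)-\varphi(s)-\psi(t)$. Then, for $s<s'$ and $t<t'$,
\begin{equation}\label{rect}
\nu([s,s')\times[t,t'))=\ell(s',t)+\ell(s,t')-\ell(s,t)-\ell(s',t'),
\end{equation}
and the same holds with $D$ in place of $\ell$. Moreover,
\begin{equation}\label{D}
D(s,t)=\nu\{(u,v):\ s\leq u\leq v<t\ \text{ or }\ t\leq v<u<s\},
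\end{equation}
and $\varphi,\psi\in L_1(0,1)$. For $p>1$, $\nu_0=0$ if and only if $F^{-1}$ and $G^{-1}$ have no common discontinuity. For $p=1$, $\nu_0=0$ if and only if $\{x:0<F(x)=G(x)<1\}$ is Lebesgue null.
\end{Lemma}

\begin{pf}
Let $\mu_x(dy)=h''(x-y)dy$ if $p>1$ and $\mu_x=2\delta_x$ if $p=1$, so that $\nu(\Lambda)=\int\mu_x\{y:(F(x),G(y))\in\Lambda\}dx$. Since $t\leq G(y)<t'$ is equivalent to $G^{-1}(t)\leq y<G^{-1}(t')$,
$$\mu_x\{y:t\leq G(y)<t'\}=h'(x-G^{-1}(t))-h'(x-G^{-1}(t')).$$
Integration over $F^{-1}(s)\leq x<F^{-1}(s')$ gives (\ref{rect}). The same identity gives (\ref{D}), because
$$D(s,t)=\int_{F^{-1}(t)}^{F^{-1}(s)}\big[h'(x-G^{-1}(t))-h'(x-G^{-1}(F(x)))\big]dx.$$
As $D\geq0$, we have $\varphi\leq\ell(\cdot,\frac12)-\psi(\frac12)$ and $\psi\leq\ell(\frac12,\cdot)$. Together with $\varphi+\psi\geq0$, this proves integrability. The claim on $\nu_0$ is clear for $p=1$. For $p>1$ it follows from the fact that the level sets $\{F=u\}$ and $\{G=u\}$ are intervals whose lengths are the jumps of $F^{-1}$ and $G^{-1}$ at $u$.
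\end{pf}

We treat two sampling schemes together. In the \emph{two-sample case}, $m=m(n)$ satisfies $\frac n{n+m}\to\lambda\in(0,1)$ and $r_n=\sqrt{nm/(n+m)}$. In the \emph{one-sample case} we set $m=\infty$, $G_m=G$, $\lambda=0$ and $r_n=\sqrt n$. With $U$ uniform on $(0,1)$, let
$$\sigma_1^2=\Var\varphi(U),\qquad\sigma_2^2=\Var\psi(U),\qquad\sigma^2=(1-\lambda)\sigma_1^2+\lambda\sigma_2^2,$$
where $0\cdot\infty=0$. If $\nu_0=0$, formula (\ref{D}) is symmetric in the two laws, so exchanging $F$ and $G$ exchanges $\varphi$ and $\psi$ up to constants. Then $\sigma^2$ is the limiting variance in \cite{BGL}.

Two quantities enter our criterion. Write $\bar u=\min(u,1-u)$ and $I_k=\{u:2^{-k-1}<\bar u\leq2^{-k}\}$, $k\geq1$. To a Borel set $\Lambda\subset(0,1)^2$ we attach the sequence $b(\Lambda)$ given by
$$b_k(\Lambda)=2^{-k/2}\,\nu\{(u,v)\in\Lambda:\ u\in I_k\}.$$
The mass of $\nu$ near the diagonal is measured on the strip
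$$S_n=\Big\{(u,v):\ \bar u\geq\tfrac1n,\ \ |u-v|\leq\tfrac12\sqrt{\bar u/n}\Big\}$$
by the finite sums
\begin{equation}\label{beta}
\beta_1(n)=\sum_{k}b_k(S_n),\qquad\beta_2(n)=\Big(\sum_k b_k(S_n)^2\Big)^{1/2}.
\end{equation}
The mass in the corners $\CC_\eps=\{(u,v):u\vee v\leq\eps\text{ or }u\wedge v\geq1-\eps\}$ is measured by
\begin{equation}\label{tau}
\tau_K(\eps)=\frac1{\sqrt\eps}\int_{\CC_\eps\cap\{\bar v\leq K\bar u\}}\bar u\wedge\bar v\,d\nu(u,v),\qquad1\leq K\leq\infty.
\end{equation}
Limits of $\beta_1,\beta_2$ are taken as $n\to\infty$, and limits of $\tau_K$ as $\eps\to0$. Our main result follows.

\begin{Theorem}\label{main}
Let $p\geq1$, $F,G\in\FF_p$ and $\sigma^2<\infty$. The following hold in both the one-sample and the two-sample case.
\begin{itemize}
\item[(i)] The convergence
\begin{equation}\label{clt1}
r_n\big(\W(F_n,G_m)-E\W(F_n,G_m)\big)\to_wN(0,\sigma^2)
\end{equation}
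holds if and only if $\beta_2\to0$ and $\tau_\infty\to0$.
\item[(ii)] The convergence
\begin{equation}\label{clt2}
r_n\big(\W(F_n,G_m)-\W(F,G)\big)\to_wN(0,\sigma^2)
\end{equation}
holds if and only if $\beta_1\to0$ and $\tau_K\to0$ for every finite $K$.
\item[(iii)] If $\sigma_1^2$ and $\sigma_2^2$ are both finite, as they are in the two-sample case, then the conditions on $\tau$ in (i) and (ii) are each equivalent to
\begin{equation}\label{weak}
x^{2p}\big(P(|X_1|>x)+P(|Y_1|>x)\big)\to0\quad\text{as }x\to\infty.
\end{equation}
\end{itemize}
\end{Theorem}

The proof, given in the Appendix, suggests how to read these conditions. Sampling displaces the quantile level $u$ by about $\sqrt{\bar u/n}$, and $\nu$ records the price of the resulting mismatch. The levels in $I_k$ add a nonnegative nonlinear term whose mean and standard deviation are both governed by $b_k(S_n)$. The means add up, which leads to $\beta_1$. Distant scales are nearly independent, so the fluctuations add in squares, which leads to $\beta_2$. The conditions on $\tau$ control the extreme observations.

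The theorem concerns the norming $r_n$ and the variance $\sigma^2$. We do not classify all the limits that can occur when its conditions fail. Under the moment assumption of \cite{BGL}, however, the description is complete. Let $\BB_1,\BB_2$ be independent Brownian bridges, let $\BB=\sqrt{1-\lambda}\,\BB_1-\sqrt\lambda\,\BB_2$, and set
\begin{equation}\label{T}
T=\sqrt{1-\lambda}\int_0^1\varphi\,d\BB_1+\sqrt\lambda\int_0^1\psi\,d\BB_2+\int\big(\BB(u)_+-E\BB(u)_+\big)d\nu_0(u).
\end{equation}
The second term is omitted if $\lambda=0$, and the third is the $L_2$ limit of the integrals over $\{\bar u\geq\eps\}$.

\begin{Theorem}\label{moments}
If $p\geq1$ and $F,G\in\FF_{2p}$, then $\sigma^2<\infty$, $T$ is well defined and
$$r_n\big(\W(F_n,G_m)-E\W(F_n,G_m)\big)\to_wT.$$
The limit is Gaussian if and only if $\nu_0=0$, and it is then $N(0,\sigma^2)$.
\end{Theorem}

This contains Theorem 2.2 of \cite{BGL}. With $p>1$ and two samples, continuity of one quantile function is enough for normality, and both supports may even have infinitely many gaps. For compact supports, a limit law and its link with uniqueness of potentials are in \cite{HKMS}. For $p=1$ and continuous $G^{-1}$, the limit (\ref{T}) is the one found in \cite{survey}. The absence of common jumps is also a familiar hypothesis for $L$-statistics \cite{Sh,St}, to which the one-sample quadratic cost is closely related. In that theory, Mason and Shorack \cite{MS} obtained necessary and sufficient conditions for normality with regularly varying scores. No such regularity is assumed here.

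We turn to the centering constants. The next result answers the question raised in \cite{BGL}, and it does not need $\sigma^2<\infty$.

\begin{Proposition}\label{bias}
Let $p\geq1$ and $F,G\in\FF_p$. Then
\begin{equation}\label{nobias}
r_n\big(E\W(F_n,G_m)-\W(F,G)\big)\to0
\end{equation}
if and only if $\beta_1\to0$ and $\tau_\infty\to0$.
\end{Proposition}

The conditions are easy to check in the following two situations.

\begin{Corollary}\label{easy}
Each of the following assumptions implies (\ref{clt1}), (\ref{clt2}) and (\ref{nobias}).
\begin{itemize}
\item[(a)] $\nu_0=0$ and $\displaystyle\int_0^1\frac{|F^{-1}(t)|^p+|G^{-1}(t)|^p}{\sqrt{t(1-t)}}\,dt<\infty$.
\item[(b)] $p>1$, $\sigma^2<\infty$, (\ref{weak}) holds, and one of $F^{-1},G^{-1}$ is locally absolutely continuous with derivative at most $C\,\bar t^{\,-1-1/(2p)}$ for a.e.\ $t$.
\end{itemize}
\end{Corollary}

The integral in (a) is finite if $F,G\in\FF_{2p+\delta}$ for some $\delta>0$. Conditions of this type are used for $F=G$ in \cite{BGM,BoLe}. To compare (b) with \cite[Proposition 2.3]{BGL}, suppose as there that $F,G\in\FF_{2p}$, that $F$ has a positive differentiable density $f$ on the interior of its supporting interval, and that
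\begin{equation}\label{CR}
\sup_{0<t<1}t(1-t)|f'(F^{-1}(t))|/f^2(F^{-1}(t))<\infty.
\end{equation}
This bounds the logarithmic derivative of $(F^{-1})'$ by $C/\bar t$. Hence, for $t\leq\frac12$,
$$(F^{-1})'(t)\leq C\,\frac{F^{-1}(t)-F^{-1}(t/2)}{t}\leq Ct^{-1-1/(2p)},$$
and similarly for $t>\frac12$. So (b) holds. Thus (\ref{CR}) is the only one of the four conditions in that proposition which is needed, it is needed for just one of the two laws, and $p\geq2$ can be relaxed to $p>1$.

\section{Examples}\label{s:ex}

The first two examples are location models. We take $p>1$, $F^{-1}$ continuous and $G^{-1}=F^{-1}+1$. Then $\varphi=-pF^{-1}+\text{const}$ and $\psi=1-\varphi$, so $\sigma^2=\sigma_1^2=\sigma_2^2=p^2\Var X_1$. This is finite and positive in both examples.

\begin{Example}[Smooth tails]\rm
Let $1-F(x)=x^{-2p}(1+\log x)^{-a}$ for $x\geq1$, with $a\geq0$. Then $(F^{-1})'(t)\leq(1-t)^{-1-1/(2p)}$. By Corollary \ref{easy}(b), both (\ref{clt1}) and (\ref{clt2}) hold for every $a>0$. By Theorem \ref{main}(iii), both fail for $a=0$. For $0<a\leq1$, neither $F$ nor $G$ belongs to $\FF_{2p}$.
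\end{Example}

\begin{Example}[Irregular tails]\label{stairs}\rm
Fix $a>0$. For $k\geq2$ let $F^{-1}$ increase linearly by $d_k=(2^kk^{-a})^{1/(2p)}$ on $J_k=[2^{-k}-4^{-k},2^{-k})$. Let it be constant between these intervals and zero on $[\frac14,1)$. Then $|F^{-1}(2^{-k})|\asymp d_k$ for large $k$, so $P(|X_1|>x)\asymp x^{-2p}(\log x)^{-a}$, as in the previous example. By (\ref{rect}), for large $k$,
$$\nu(J_k\times J_k)=|d_k+1|^p+|d_k-1|^p-2\geq d_k^p.$$
Also, $J_k\subset I_k$, and $J_k\times J_k\subset S_n$ when $k+1\leq\log_2n\leq3k-3$. For these $k$ we get $b_k(S_n)\geq k^{-a/2}$, and therefore
$$\beta_2(n)^2\geq c(\log n)^{1-a},\qquad\beta_1(n)\geq c(\log n)^{1-a/2}.$$
There are three regimes.
\begin{itemize}
\item If $a\leq1$, both CLT's fail. So the order of the tails alone does not decide the question.
\item If $1<a\leq2$, the hypotheses of \cite[Theorem 2.2]{BGL} are met and (\ref{clt1}) holds, but (\ref{clt2}) and (\ref{nobias}) fail.
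\item If $a>2$, Corollary \ref{easy}(a) applies.
\end{itemize}
In particular, the integral condition in Corollary \ref{easy}(a) is exact within this family.
\end{Example}

\begin{Example}[The two corner conditions differ]\rm
Consider the one-sample case with $p=2$. Put $x_{-1}=x_0=0$, $u_0=v_0=1$ and, for $k\geq1$, $x_k=2^{2^k}$, $v_k=x_k^{-3}$, $u_k=v_k/(k+1)$. For $k\geq0$ let $F^{-1}=-x_k$ on $(u_{k+1},u_k]$ and $G^{-1}=1-(x_k+x_{k-1})/2$ on $(v_{k+1},v_k]$. Then $F,G\in\FF_2$ and $\varphi=-2F^{-1}$, so $0<\sigma^2<\infty$.

The measure $\nu$ consists of atoms at $(u_k,v_l)$, $k,l\geq1$, with masses of order $x_kx_l$. None of them satisfies $|u-v|\leq\bar u/2$, so $\beta_1\equiv0$. For finite $K$, only finitely many atoms with $l\leq k$ satisfy $v_l\leq Ku_k$. Hence, for small $\eps$,
$$\tau_K(\eps)\leq C\sum_{k:\,u_k\leq\eps}u_k^{-1/2}x_k\sum_{l>k}v_lx_l\leq C\sum_{k:\,u_k\leq\eps}\sqrt{k+1}\,x_k^{-3/2}\to0.$$
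On the other hand, the atom $(u_k,v_k)$ gives $\tau_\infty(v_k)\geq c\sqrt{x_k}/(k+1)\to\infty$. Here (\ref{clt2}) holds and (\ref{clt1}) fails.
\end{Example}

\section{Application to Fair Learning}\label{s:fair}

Let $F$ and $G$ be the laws of a real-valued score in the two groups defined by a protected attribute. The proposal of \cite{BGL} is to certify approximate fairness by rejecting $H_0:\mathcal{W}_p(F,G)\geq\Delta_0$. This requires (\ref{clt2}) and an estimate of $\sigma^2$. The estimate of \cite{BGL} is
$$\hat\sigma^2=\tfrac m{n+m}\hat\sigma_1^2+\tfrac n{n+m}\hat\sigma_2^2,$$
where $\hat\sigma_1^2$ is the variance on $(0,1)$ of the function $\hat\varphi$ obtained from (\ref{phi}) for the pair $(F_n,G_m)$, and $\hat\sigma_2^2$ is the same quantity for $(G_m,F_n)$. Their consistency argument extends to discontinuous quantile functions.

\begin{Proposition}
If $p>1$, $F,G\in\FF_{2p}$ and $\nu_0=0$, then $\hat\sigma^2\to\sigma^2$ a.s.
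\end{Proposition}

\begin{pf}
Almost surely, $F_n\to F$ uniformly, and the empirical quantile functions converge in $L_{2p}(0,1)$ and at the continuity points of their limits. We may replace $\frac12$ in (\ref{phi}) by a continuity point of $F^{-1}$, since this changes no variance. As there are no common jumps, $G^{-1}$ is continuous at $F(x)$ for a.e.\ $x$ with $0<F(x)<1$, and for such $x$ we have $G_m^{-1}(F_n(x))\to G^{-1}(F(x))$. By bounded convergence, $\hat\varphi\to\varphi$ a.e. Moreover, $|\hat\varphi|\leq C(1+|F_n^{-1}|^p+|G_m^{-1}|^p)$ with a random $C$ independent of $n$, so the convergence holds in $L_2(0,1)$. Thus $\hat\sigma_1^2\to\sigma_1^2$, and $\hat\sigma_2^2\to\sigma_2^2$ by symmetry.
\end{pf}

Assume in addition that $\sigma>0$ and that (a) or (b) of Corollary \ref{easy} holds. Then, with $\Phi$ the standard normal d.f.,
$$\W(F_n,G_m)+r_n^{-1}\hat\sigma\,\Phi^{-1}(1-\alpha)$$
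is an upper confidence bound for $\W(F,G)$ with asymptotic level $1-\alpha$, and the test rejects when it is below $\Delta_0^p$. For bounded scores, the underlying CLT can also be derived from \cite{HKMS}. The gain is for unbounded scores, such as log-odds or predicted incomes. If these have moments of order $2p+\delta$, their laws may have atoms and gaps, provided that the two groups never have a gap at the same quantile level.

\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{equation}{0}\setcounter{Proposition}{0}

We take $X_i=F^{-1}(U_i)$ and $Y_j=G^{-1}(V_j)$ with independent uniform variables $U_i,V_j$, whose empirical d.f.'s are $A_n$ and $B_m$. In the one-sample case $B_m(v)=v$, and all terms involving the $V_j$ are dropped. Positive constants $c,C$ may change from line to line and never depend on $n,k,u,v$. Note that $c\sqrt n\leq r_n\leq\sqrt{n\wedge m}$. We write $\|\cdot\|_r$ for the norms of both sequences and random variables.

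Since $\W(F_n,G_m)=\int_0^1\ell(A_n^{-1}(t),B_m^{-1}(t))dt$, we have
\begin{equation}\label{decomp}
r_n\big(\W(F_n,G_m)-\W(F,G)\big)=L_n+R_n,
\end{equation}
where
\begin{align*}
L_n&=r_n\Big(\frac1n\sum_{i}\varphi(U_i)-\int_0^1\varphi\Big)+r_n\Big(\frac1m\sum_j\psi(V_j)-\int_0^1\psi\Big),\\
R_n&=r_n\int_0^1D(A_n^{-1}(t),B_m^{-1}(t))\,dt.
\end{align*}
Both terms are integrable, $EL_n=0$, and $L_n\to_wN(0,\sigma^2)$ if $\sigma^2<\infty$. By (\ref{D}) and Fubini's theorem,
$$R_n=r_n\int\rho_n\,d\nu,\qquad\rho_n(u,v)=\begin{cases}(A_n(u)-B_m(v))_+,&u\leq v,\\(B_m(v)-A_n(u))_+,&u>v.\end{cases}$$
We write $R_n(\Lambda)=r_n\int_\Lambda\rho_nd\nu$.

To split $R_n$, let $n_j=\lceil n2^{-j}\rceil$ and
$$M_n=\bigcup_{j\geq0}S_{n_j},\qquad Z_n=R_n(M_n)-ER_n(M_n),\qquad H_n=R_n(M_n^c).$$
Note that $S_1=\emptyset$ and that every $S_n$ lies in the cone $\{|u-v|\leq\bar u/2\}$. Conversely, suppose $\bar u\geq1/n$ and $|u-v|\leq\bar u/3$. The last $j$ with $n_j\geq1/\bar u$ satisfies $n_j\leq2n_{j+1}<2/\bar u$, so $(u,v)\in S_{n_j}$. It follows that
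\begin{equation}\label{outside}
\bar u\leq3|u-v|+\tfrac1n\ \text{ on }M_n^c,\qquad M_n^c\cap\{n|u-v|\leq x\}\subset\CC_{5x/n}\ \text{ for }x\geq1.
\end{equation}

We first bound the contribution of $M_n$ from above and from below. We then study the corners and the diagonal, and finally prove the results of Section \ref{s:main}.

As in \cite{BL,BGL}, variances are bounded with the Efron--Stein inequality \cite{BLM}. It states that if $Z$ is a square integrable function of independent variables, and $Z^{(i)}$ results from replacing the $i$-th of them by an independent copy, then $\Var Z\leq\frac12\sum_iE(Z-Z^{(i)})^2$. Put
$$\Delta_n(u,v)=|A_n(u)-u|+|B_m(v)-v|,\qquad\pi_n(u,v)=P\big(\Delta_n(u,v)\geq|u-v|-\tfrac1n-\tfrac1m\big),$$
and observe that $\rho_n\leq(\Delta_n-|u-v|)_+$.

\begin{Lemma}\label{basic}
For all $(u,v)\in(0,1)^2$,
\begin{gather}
\pi_n\leq C\exp\Big(-\frac{cn(u-v)^2}{\bar u+|u-v|}\Big),\label{bern}\\
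E\rho_n\leq(\bar u\wedge\bar v)\,\pi_n,\qquad r_nE\rho_n\leq C\sqrt{(\bar u+\bar v)\pi_n}.\label{mean}
\end{gather}
If $\Lambda\subset\{|u-v|\leq\bar u/2\}$, then
\begin{equation}\label{var}
\Var R_n(\Lambda)\leq C\,\|b(\Lambda)\|_2^2\,\sup_\Lambda\pi_n.
\end{equation}
\end{Lemma}

\begin{pf}
If $|u-v|\leq\frac2n+\frac2m$, the exponent in (\ref{bern}) is bounded and there is nothing to prove. Otherwise, on the event defining $\pi_n$, one of the two terms of $\Delta_n$ is at least $|u-v|/4$. Bernstein's inequality and $\bar v\leq\bar u+|u-v|$ then give (\ref{bern}).

Let $\Delta_n''$ be $\Delta_n$ computed with $U_1$ replaced by a new independent copy, so that $|\Delta_n''-\Delta_n|\leq1/n$. For $u\leq v$ we have $\rho_n\leq A_n(u)\one\{\Delta_n\geq|u-v|\}$. By exchangeability,
$$E\rho_n\leq P\big(U_1\leq u,\ \Delta_n''\geq|u-v|-\tfrac1n\big)\leq u\pi_n.$$
In the same way, $\rho_n\leq(1-B_m(v))\one\{\Delta_n\geq|u-v|\}$ gives $E\rho_n\leq(1-v)\pi_n$. Since $u\wedge(1-v)=\bar u\wedge\bar v$, the first bound in (\ref{mean}) follows. The case $u>v$ is analogous. The second bound is the Cauchy--Schwarz inequality applied to $\Delta_n\one\{\Delta_n\geq|u-v|\}$.

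For (\ref{var}) we may assume, by Fatou's lemma, that $\nu(\Lambda)<\infty$. Replace $U_1$ by a further independent copy $U_1'$ and let $\chi_u=|\one\{U_1\leq u\}-\one\{U_1'\leq u\}|$. The value of $\rho_n$ can only change if it is positive before or after the replacement. So the change is at most
$$n^{-1}\chi_u\,\one\{\Delta_n''\geq|u-v|-\tfrac1n\}.$$
The process $\Delta_n''$ is independent of $(U_1,U_1')$, and $E\chi_u\chi_{u'}\leq2(\bar u\wedge\bar u')$. Hence the $U_i$ contribute to the Efron--Stein sum at most $\sup_\Lambda\pi_n$ times
\begin{equation}\label{schur}
\int_\Lambda\int_\Lambda\bar u\wedge\bar u'\,d\nu\,d\nu\leq\sum_{k,l}2^{-|k-l|/2}b_k(\Lambda)b_l(\Lambda)\leq C\|b(\Lambda)\|_2^2.
\end{equation}
The $V_j$ are treated in the same way, since $\bar v\leq2\bar u$ on $\Lambda$.
\end{pf}

\begin{Corollary}\label{upper}
We have
$$ER_n(M_n)\leq C\sum_{j\geq0}e^{-c2^j}\beta_1(n_j),\qquad\|Z_n\|_2\leq C\sum_{j\geq0}e^{-c2^j}\beta_2(n_j).$$
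In particular, $\beta_1\to0$ implies $ER_n(M_n)\to0$, and $\beta_2\to0$ implies $\|Z_n\|_2\to0$. The same holds if $\nu$ is replaced throughout by its restriction to $\DD^c$.
\end{Corollary}

\begin{pf}
Partition $M_n$ into the sets $\Lambda_j=S_{n_j}\setminus\bigcup_{i<j}S_{n_i}$. If $j\geq1$ and $(u,v)\in\Lambda_j$, then $n_j\geq2$ and $\bar u\geq1/n_{j-1}$. Hence
$$(u-v)^2>\frac{\bar u}{4n_{j-1}}\geq\frac{2^j\bar u}{16n}.$$
By (\ref{bern}), $\pi_n\leq Ce^{-c2^j}$ on $\Lambda_j$, and this is trivial for $j=0$. Now sum the second bound in (\ref{mean}) over the $\Lambda_j$, and combine (\ref{var}) with the triangle inequality in $L_2$.
\end{pf}

The next result reverses these bounds and is the key to necessity. The parts of $\nu$ on the two sides of the diagonal can cancel at first order. At second order they cannot, by convexity, and so we test $Z_n$ against a degenerate $U$-statistic.

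\begin{Proposition}\label{lower}
There is a constant $K_0$ such that, for large $n$,
$$\beta_1(n)\leq C\big(ER_n(M_n)+\tau_2(2K_0/n)\big),\qquad\beta_2(n)\leq C\big(\|Z_n\|_{4/3}+\tau_2(2K_0/n)\big).$$
\end{Proposition}

\begin{pf}
Let $S_n'=S_n\cap\{n\bar u\geq K_0\}$, with $K_0$ large. The set $S_n\setminus S_n'$ lies in $\CC_{2K_0/n}\cap\{\bar v\leq2\bar u\}$, and on it $\sqrt{\bar u}\leq2\sqrt n\,(\bar u\wedge\bar v)$. Therefore $\|b(S_n\setminus S_n')\|_1\leq C\tau_2(2K_0/n)$, and it remains to bound $b(S_n')$.

On $S_n'$, Jensen's inequality in the second sample and the Berry--Esseen theorem give
$$E\rho_n\geq\tfrac12\sqrt{\bar u/n}\ \min_\pm P\big(\pm(A_n(u)-u)\geq\sqrt{\bar u/n}\big)\geq c\sqrt{\bar u/n},$$
provided $K_0$ is large enough. Integration proves the first claim.

For the second, assume $b(S_n')\neq0$ and put $x_k=b_k(S_n')/\|b(S_n')\|_2$. Then $x_k=0$ unless $2^k\leq n$. The functions
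$$g_k(s)=2^{2+k/2}\operatorname{sgn}(\tfrac12-s)\,\one_{I_{k+1}}(s)$$
have mean zero and live on disjoint sets. Their primitives $\gamma_k(u)=\int_0^ug_k$ equal $2^{-k/2}$ on $I_k$. Define
$$Q=\frac1n\sum_{i\neq j}\sum_kx_kg_k(U_i)g_k(U_j),$$
so that $EQ=0$.

We claim that $EQ^4\leq C$. Expand the fourth power over the pairs $(i,j)$, and view each term as a multigraph with four edges whose vertices are the sample indices involved. The term has mean zero if some vertex has degree one. Otherwise, consider a connected component with $e$ edges and $a$ vertices, of degrees $d_i\geq2$. Then $e\geq2$, and all its edges must carry the same $k$, because $g_kg_l=0$ for $k\ne l$. Since $\int|g_k|^d\leq4^dn^{d/2-1}$ for $d\geq2$ and $2^k\leq n$, the component contributes at most
$$\sum_kx_k^e\prod_i\int|g_k|^{d_i}\leq4^{2e}n^{e-a}.$$
Including the factor $n^{-4}$, a term with $a$ vertices in all therefore has mean at most $4^8n^{-a}$. There are at most $Cn^a$ such terms and $a\leq4$, which proves the claim.

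Next we compute $E[\rho_nQ]$. Let $\iota_i=\one\{U_i\leq u\}$ and $N_u=\sum_{i\geq3}\iota_i$. Given all the variables except $U_1,U_2$, the quantity $n\rho_n(u,v)$ is the sum of an affine function of $\iota_1+\iota_2$ and
$$\big(1-|N_u+1-nB_m(v)|\big)_+\,\iota_1\iota_2.$$
Indeed, the second differences of $z_+$ and of $(-z)_+$ at the points $z,z+1,z+2$ both equal $(1-|z+1|)_+$. The affine part is orthogonal to $g_k(U_1)g_k(U_2)$. Hence, for every $(u,v)$,
\begin{equation}\label{positive}
E[\rho_nQ]=\frac{n-1}n\,E\big(1-|N_u+1-nB_m(v)|\big)_+\sum_kx_k\gamma_k(u)^2\ \geq\ 0.
\end{equation}

On $S_n$ we have $E|nB_m(v)-nu|\leq C_1\sqrt{n\bar u}$, with $C_1$ independent of $K_0$. So $|nB_m(v)-nu|\leq2C_1\sqrt{n\bar u}$ with probability at least $\frac12$. By the local de Moivre--Laplace estimate (Stirling's formula), if $K_0$ is large and $n\bar u\geq K_0$, then
$$P(N_u=l)\geq c/\sqrt{n\bar u}\quad\text{for all integers $l$ with }|l-nu|\leq2C_1\sqrt{n\bar u}+2.$$
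Also, $N_u$ is independent of $B_m(v)$, and $\sum_{l\in\mathbb Z}(1-|l+1-z|)_+=1$ for every real $z$. So the expectation on the right of (\ref{positive}) is at least $c/\sqrt{n\bar u}$ on $S_n'$. It follows that $r_nE[\rho_nQ]\geq cx_k2^{-k/2}$ when $(u,v)\in S_n'$ and $u\in I_k$. Using (\ref{positive}) on the rest of $M_n$, and then H\"older's inequality, we obtain
$$c\|b(S_n')\|_2=c\sum_kx_kb_k(S_n')\leq E[Z_nQ]\leq\|Z_n\|_{4/3}\|Q\|_4\leq C\|Z_n\|_{4/3}.$$
\end{pf}

We now consider the corners.

\begin{Proposition}\label{corner}
(a) $EH_n\to0$ if and only if $\tau_\infty\to0$.

(b) If $\tau_K(\eps)=o(1)$ for every finite $K$, then $H_n=o_P(1)$. The same holds with $O$ in place of $o$.
\end{Proposition}

\begin{pf}
For $0<t\leq\frac12$, let $q(t)$ be the supremum of $|F^{-1}|\vee|G^{-1}|$ on $[t,1-t]$. By (\ref{rect}), and then by integration in $t$,
\begin{equation}\label{env}
\nu\{\bar u\wedge\bar v>t\}\leq2^{p+1}q(t)^p,\qquad\tau_\infty(\eps)\leq\frac{2^{p+1}}{\sqrt\eps}\int_0^{\eps\wedge\frac12}q(t)^pdt<\infty.
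\end{equation}

(a) By (\ref{outside}) and (\ref{bern}), $\pi_n\leq Ce^{-cn|u-v|}$ on $M_n^c$. Splitting $M_n^c$ according to $j-1\leq n|u-v|<j$ and using (\ref{outside}) and (\ref{mean}), we get
$$EH_n\leq C\sum_{j\geq1}e^{-cj}\sqrt j\ \tau_\infty(5j/n).$$
If $\tau_\infty\to0$, then $\tau_\infty$ is bounded on $(0,\infty)$ by (\ref{env}), and $EH_n\to0$ by dominated convergence.

Conversely, $\CC_{1/(2n)}\subset M_n^c$. Let $u,v\leq\frac1{2n}$ and apply Jensen's inequality in the second sample. If $u\leq v$, then $E\rho_n\geq E(A_n(u)-v)_+\geq u/2$, because $A_n(u)$ is either $0$ or at least $2v$. If $u>v$, then $E\rho_n\geq vP(A_n(u)=0)\geq v/2$. The upper corner is symmetric. Hence $EH_n\geq c\tau_\infty(\frac1{2n})$. This suffices, since $\sqrt\eps\,\tau_\infty(\eps)$ is nondecreasing.

(b) Fix $\eta>0$. The process $A_n(u)/u$ is a reverse martingale in $u$, so Doob's inequality gives
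$$P\Big(\sup_{u\geq a/n}|A_n(u)/u-1|>\tfrac1{14}\Big)\leq\frac{196}a.$$
Outside this event, $|A_n(u)-u|\leq2a/n$ for $u<a/n$, by monotonicity. The same applies at the upper end and to $B_m$. So there is $J\geq1$ such that, for large $n$, with probability at least $1-\eta$,
$$\Delta_n(u,v)\leq\frac{\bar u+\bar v}{14}+\frac Jn\ \text{ for all }u,v,\qquad\min_i\bar U_i>\frac1{Jn}.$$
Work on this event, and let $(u,v)\in M_n^c$ satisfy $\rho_n(u,v)>0$. Then $|u-v|<\Delta_n$, while $\bar u+\bar v\leq7|u-v|+2/n$ by (\ref{outside}). So $n|u-v|\leq3J$ and $(u,v)\in\CC_{15J/n}$.

Moreover, $\bar v\leq15J^2\bar u$. Otherwise $\bar u<1/(Jn)$, and we would have either $u<v$ and $A_n(u)=0$, or $u>v$ and $A_n(u)=1$. In both cases $\rho_n=0$. Thus, on our event,
$$H_n\leq R_n\big(\CC_{15J/n}\cap\{\bar v\leq15J^2\bar u\}\big).$$
By (\ref{mean}), the right-hand side has mean at most $\sqrt{15J}\,\tau_{15J^2}(15J/n)$. Both claims follow from Markov's inequality.
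\end{pf}

Condition (\ref{weak}) is equivalent to $q(t)=o(t^{-1/(2p)})$. To relate it to the corners, set
$$\tau^*(\eps)=\sqrt\eps\,\nu\big(\CC_\eps\cap\{\bar u\wedge\bar v\geq\eps/4\}\big),$$
and note that $\tau^*\leq4\tau_4$.

\begin{Lemma}\label{tails}
If $q(t)=o(t^{-1/(2p)})$, then $\tau_\infty(\eps)=o(1)$. If $\varphi,\psi\in L_2(0,1)$ and $\tau^*(2^{-k})=o(1)$, then $q(t)=o(t^{-1/(2p)})$. Both statements hold with $O$ in place of $o$.
\end{Lemma}

\begin{pf}
The first statement follows from (\ref{env}). For the second, square integrability allows us to choose $s_k\in(2^{-k-1},2^{-k}]$ with $|\varphi(s_k)|+|\psi(s_k)|=o(2^{k/2})$. By (\ref{D}), $D(s_{k+1},s_k)\leq2^{k/2}\tau^*(2^{-k})$. So $\ell(s_k,s_k)$ and $\ell(s_{k+1},s_k)$ are $o(2^{k/2})$, that is,
$$|F^{-1}(s_k)-G^{-1}(s_k)|+|F^{-1}(s_{k+1})-G^{-1}(s_k)|=o(2^{k/(2p)}).$$
Summing the increments shows that $F^{-1}(s_k)$ and $G^{-1}(s_k)$ are $o(2^{k/(2p)})$, and monotonicity extends this to all $t\to0$. The upper tail and the $O$ version are proved in the same way.
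\end{pf}

\begin{Proposition}\label{necessity}
Assume $\sigma^2<\infty$, and let $a_n$ be real numbers. If $R_n-a_n=O_P(1)$, then $\beta_2$ is bounded. If $R_n-a_n=o_P(1)$, then $\beta_2\to0$ and $\tau_K\to0$ for every finite $K$.
\end{Proposition}

\begin{pf}
\emph{Step 1.} We show that $R_n-a_n=o_P(1)$ implies $\tau_K(\eps)=o(1)$ for finite $K$. The same argument works with $O$ in place of $o$. We treat the lower corner; for the upper one, use maxima instead of minima.

Given the order statistics $U_{(2)},\dots,U_{(n)}$, the minimum $U_{(1)}$ is uniform on $(0,U_{(2)})$. Let $U_{(1)}'$ be a conditionally independent copy of it. Replacing $U_{(1)}$ by $U_{(1)}'$ preserves the law of $R_n$, so it changes $R_n$ by $o_P(1)$. For fixed $J$ and large $n$, the density of $(nU_{(1)},nU_{(1)}')$ on $(0,J)^2$ is at least
\begin{equation}\label{density}
(2J)^{-2}P(J\leq nU_{(2)}\leq2J)\geq c_J>0.
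\end{equation}

In the two-sample case, resample $V_{(1)}$ in the same way and form the alternating sum of the four resulting values of $R_n$. This sum is $o_P(1)$. The only term of $R_n$ that involves both minima is $r_n(n\vee m)^{-1}D(U_{(1)},V_{(1)})$. By (\ref{rect}), the absolute value of the sum is therefore $r_n(n\vee m)^{-1}$ times the $\nu$-measure of the rectangle spanned by $U_{(1)},U_{(1)}'$ and $V_{(1)},V_{(1)}'$. By (\ref{density}), this rectangle contains $[\frac1{4n},\frac1n]^2$ with probability bounded away from zero. Hence $\tau^*(1/n)=o(1)$, and Lemma \ref{tails} gives $\tau_\infty(\eps)=o(1)$.

In the one-sample case, put $f_n(s)=n\int_0^{1/n}D(s,t)dt$. The only term of $R_n$ that involves the minimum is $n^{-1/2}f_n(U_{(1)})$. Let $J=8K$ and let $w,w'$ be independent and uniform on $(0,J/n)$. Applying (\ref{density}) with $(n,J)$ and with $(2n,2J)$, we get
$$f_n(w)-f_n(w')=o_P(\sqrt n),\qquad f_{2n}(w)-f_{2n}(w')=o_P(\sqrt n).$$
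Now $f_{2n}(s)=n\int_0^{1/n}D(s,t/2)dt$. When $w<w'$, (\ref{rect}) shows that the difference of the two left-hand sides equals
$$n\int_0^{1/n}\nu\big([w,w')\times[t/2,t)\big)\,dt\ \geq\ n\int_{[w,w')\times(0,\frac1{2n}]}v\,d\nu.$$
The event $\{w<\frac1{Jn},\ w'>\frac1n\}$ has a positive probability which does not depend on $n$. Hence the integral of $v$ over $[\frac1{Jn},\frac1n]\times(0,\frac1{2n}]$ is $o(n^{-1/2})$. Taking $n=\lfloor1/(2\eps)\rfloor$, we obtain
$$\int_{[\eps/(2K),\eps]\times(0,\eps]}v\,d\nu=o(\sqrt\eps).$$
These rectangles, at the scales $2^{-j}\eps$ with $j\geq0$, cover $(0,\eps]^2\cap\{v\leq Ku\}$. Summing over $j$ gives $\tau_K(\eps)=o(1)$.

\emph{Step 2.} We use an elementary fact. If $\zeta_n$ are centered and bounded in $L_2$, and $\zeta_n-c_n\to0$ in probability for some constants $c_n$, then $\|\zeta_n\|_{4/3}\to0$. Indeed, $c_n$ must be bounded, so $\zeta_n-c_n\to0$ in $L_{4/3}$, and taking expectations gives $c_n\to0$.

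Suppose $R_n-a_n=O_P(1)$. By Step 1 and Proposition \ref{corner}(b), $H_n=O_P(1)$. So $Z_n-a_n'=O_P(1)$, where $a_n'=a_n-ER_n(M_n)$. Let $\Gamma_n=1+\max_{l\leq n}\beta_2(l)$. Corollary \ref{upper} gives $\|Z_n\|_2\leq C\Gamma_n$. If $\Gamma_n\to\infty$, the fact above applies to $Z_n/\Gamma_n$, and Proposition \ref{lower} yields $\beta_2(n)=o(\Gamma_n)$. This is impossible, since $\Gamma_n=1+\beta_2(n)$ for infinitely many $n$. Hence $\beta_2$ is bounded, and so is $\|Z_n\|_2$.

If in fact $R_n-a_n=o_P(1)$, then $\tau_2\to0$ and $H_n=o_P(1)$. So $Z_n-a_n'=o_P(1)$, whence $\|Z_n\|_{4/3}\to0$. Proposition \ref{lower} now gives $\beta_2\to0$.
\end{pf}

It remains to understand the diagonal. Let $T_n=L_n+R_n(\DD)-ER_n(\DD)$. Constants count as Gaussian variables in what follows.

\begin{Proposition}\label{diagonal}
Assume $\sigma^2<\infty$ and $\|b(\DD)\|_2<\infty$.
\begin{itemize}
\item[(a)] The variable $T$ in (\ref{T}) is well defined and $T_n\to_wT$.
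\item[(b)] $T$ is Gaussian if and only if $\nu_0=0$.
\item[(c)] For each $n$ there are independent variables $\tilde T_n$ and $\tilde R_n$ such that $T_n-\tilde T_n=o_P(1)$ and $R_n(\DD^c)-\tilde R_n=o_P(1)$.
\end{itemize}
\end{Proposition}

\begin{pf}
(a) The process $\BB$ is a Brownian bridge, and its covariance $\kappa$ satisfies $0<\kappa(u,u')\leq\bar u\wedge\bar u'$. By (\ref{schur}), $\iint\kappa\,d\nu_0d\nu_0<\infty$. For standard normal variables with correlation $\varrho\in[0,1]$, the Hermite expansion writes the covariance of their absolute values as $\sum_{j\geq1}\alpha_j^2\varrho^{2j}$, with $\sum_j\alpha_j^2=1-2/\pi$. Therefore
$$0\leq\operatorname{Cov}(|\BB(u)|,|\BB(u')|)\leq(1-2/\pi)\,\kappa(u,u').$$
It follows that $\xi_1=\int\BB\,d\nu_0$ and $\zeta=\int(|\BB|-E|\BB|)d\nu_0$ exist as $L_2$ limits, and that
\begin{equation}\label{chaos}
T=\xi_0+\tfrac12\xi_1+\tfrac12\zeta,\qquad E\zeta^2\leq(1-2/\pi)E\xi_1^2,
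\end{equation}
where $\xi_0$ is the sum of the first two terms of (\ref{T}).

Let $T_{n,\eps}$ and $T_\eps$ be defined like $T_n$ and $T$, with $\nu_0$ replaced by its restriction $\nu_{0,\eps}$ to $\{\bar u\geq\eps\}$, which is a finite measure. Apply the CLT in the Hilbert space $\mathbb R\times L_2(\nu_{0,\eps})$ to $(L_n,r_n(A_n-B_m))$. The centering constants converge because second moments are bounded, so $T_{n,\eps}\to_wT_\eps$. By (\ref{var}),
\begin{equation}\label{trunc}
\sup_n\|T_n-T_{n,\eps}\|_2\leq C\|b(\DD\cap\{\bar u<\eps\})\|_2\to0\quad\text{as }\eps\to0.
\end{equation}
Hence $T_n\to_wT$.

(b) If $\nu_0=0$, then $T=\xi_0$ is $N(0,\sigma^2)$. Suppose now that $\nu_0\neq0$ and that $T$ is $N(0,s^2)$. Then $E\xi_1^2>0$. Since $\zeta$ is an even function of the bridges, it is orthogonal to $\xi_0$ and $\xi_1$, and (\ref{chaos}) gives
\begin{equation}\label{strict}
s^2<\|\xi_0+\tfrac12\xi_1\|_2^2+\|\tfrac12\xi_1\|_2^2=\tfrac12\big(\|\xi_0\|_2^2+\|\xi_0+\xi_1\|_2^2\big).
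\end{equation}
Let $\xi$ be a standard normal variable in the closed linear span of $\BB_1,\BB_2$, and put $g(u)=E[\xi\BB(u)]$. Since $\kappa\geq0$, the Cauchy--Schwarz inequality gives
$$\int|g|\,d\nu_{0,\eps}=E\Big[\xi\int\operatorname{sgn}(g)\,\BB\,d\nu_{0,\eps}\Big]\leq\|\xi_1\|_2,$$
so $g\in L_1(\nu_0)$. For $t>0$, tilting by $e^{t\xi-t^2/2}$ shifts $\BB(u)$ by $tg(u)$. Therefore
$$tE[\xi\xi_0]+\int E\big[(\BB(u)+tg(u))_+-\BB(u)_+\big]d\nu_0=E\big[Te^{t\xi-t^2/2}\big]\leq E\big[s\xi e^{t\xi-t^2/2}\big]=st.$$
The inequality holds because $T$ and $s\xi$ have the same law, and the comonotone coupling maximizes the mean of a product. Dividing by $t$ and letting $t\to\infty$, we find
$$s\geq E[\xi\xi_0]+\int g_+\,d\nu_0\geq\max\big(E[\xi\xi_0],\,E[\xi(\xi_0+\xi_1)]\big).$$
As $\xi$ is arbitrary, $s\geq\max(\|\xi_0\|_2,\|\xi_0+\xi_1\|_2)$. This contradicts (\ref{strict}).

(c) Fix $\eta\in(0,\frac12)$. With probability tending to one, $\sup\Delta_n<\eta/2$, and then every point outside $\CC_\eta$ at which $\rho_n>0$ lies in $[\frac\eta2,1-\frac\eta2]^2$. This square has finite $\nu$-measure. By Lemma \ref{basic}, $r_nE\rho_n$ is bounded on it and tends to zero off the diagonal. So $R_n(\DD^c\setminus\CC_\eta)=o_P(1)$, and this remains true for some sequence $\eta=\eta_n$ tending to zero slowly enough. Put $\tilde R_n=R_n(\DD^c\cap\CC_{\eta_n})$. It is a function of the variables $U_i\one\{\bar U_i\leq\eta_n\}$ and $V_j\one\{\bar V_j\leq\eta_n\}$.

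Take new independent uniform variables $U_i'$. Set $\tilde U_i=U_i$ if both $U_i$ and $U_i'$ lie in $(\eta_n,1-\eta_n)$, and $\tilde U_i=U_i'$ otherwise. Conditionally on $U_i\one\{\bar U_i\leq\eta_n\}$, the variable $\tilde U_i$ is uniform on $(0,1)$. Also, $P(\tilde U_i\neq U_i)\leq4\eta_n$. Define $\tilde V_j$ in the same way, and mark with a tilde the versions of $T_n,T_{n,\eps},L_n,\rho_n$ computed from these new samples. Then $\tilde T_n$ is independent of $\tilde R_n$.

By uniform integrability, $E(\varphi(U_1)-\varphi(\tilde U_1))^2\to0$, and likewise for $\psi$ in the two-sample case. So $\|L_n-\tilde L_n\|_2\to0$. In addition, a variance computation gives $r_nE|\rho_n(u,u)-\tilde\rho_n(u,u)|\leq C\sqrt{\eta_n}$. Thus $T_{n,\eps}-\tilde T_{n,\eps}\to0$ in $L_1$ for each $\eps$. Since (\ref{trunc}) also holds for the new samples, $T_n-\tilde T_n\to0$ in $L_1$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
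We start with sufficiency. Under the conditions in (i), Corollary \ref{upper} and Proposition \ref{corner}(a) show that $R_n-ER_n=Z_n+H_n-EH_n\to0$ in $L_1$. Under those in (ii), Corollary \ref{upper} and Proposition \ref{corner}(b) show that $R_n=R_n(M_n)+H_n=o_P(1)$. In both cases the conclusion follows from (\ref{decomp}).

For necessity, suppose that $L_n+R_n-a_n\to_wN(0,\sigma^2)$, where $a_n=ER_n$ in (i) and $a_n=0$ in (ii). Then $R_n-a_n=O_P(1)$, so $\beta_2$ is bounded by Proposition \ref{necessity}. Since $b_k(\DD)\leq b_k(S_n)$ for $n\geq2^{k+1}$, we get $\|b(\DD)\|_2<\infty$, and Proposition \ref{diagonal} applies. Write
$$L_n+R_n-a_n=T_n+\Theta_n,\qquad\Theta_n=R_n(\DD^c)+ER_n(\DD)-a_n.$$
The sequence $\Theta_n$ is tight. If $\Theta$ is any of its limits in law along a subsequence, parts (a) and (c) of Proposition \ref{diagonal} give
$$\mathcal L(T)*\mathcal L(\Theta)=N(0,\sigma^2).$$
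Cram\'er's theorem \cite[Section XV.8]{Feller} states that the convolution factors of a Gaussian law are Gaussian. So $T$ is Gaussian. By part (b), $\nu_0=0$ and $T$ is $N(0,\sigma^2)$. Comparing characteristic functions, $\Theta=0$. We conclude that $R_n-a_n=\Theta_n=o_P(1)$.

Proposition \ref{necessity} now gives $\beta_2\to0$ and $\tau_K\to0$ for finite $K$. Consequently $Z_n=o_P(1)$ and $H_n=o_P(1)$, so $ER_n(M_n)-a_n\to0$. In case (i) this says that $EH_n\to0$, and then $\tau_\infty\to0$ by Proposition \ref{corner}(a). In case (ii) it says that $ER_n(M_n)\to0$, and then $\beta_1\to0$ by Proposition \ref{lower}.

Finally, (iii) follows from Lemma \ref{tails} and the inequalities $\tau^*\leq4\tau_4$ and $\tau_K\leq\tau_\infty$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{moments}]
Put $q_k=q(2^{-k-2})$ and $\omega_k=2^{-k/2}q_k^p$. If $u\in I_k$ and $|u-v|\leq\bar u/2$, then $\bar u\wedge\bar v>2^{-k-2}$. So (\ref{env}) gives, for all $F,G\in\FF_p$,
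\begin{equation}\label{dom}
b_k(S_n\cup\DD)\leq C\omega_k,\qquad\lim_{n\to\infty}b_k(S_n\setminus\DD)=0\quad\text{for each }k.
\end{equation}
By monotonicity of $q$, the assumption $F,G\in\FF_{2p}$ is equivalent to $\sum_k\omega_k^2<\infty$. Since $|\varphi|+|\psi|\leq Cq_k^p$ on $I_k$, we get $\sigma^2<\infty$. By (\ref{dom}), $\|b(\DD)\|_2<\infty$ and, by dominated convergence, $\|b(S_n\setminus\DD)\|_2\to0$. Corollary \ref{upper} then shows that $\Var R_n(M_n\setminus\DD)\to0$.

Moreover, (\ref{weak}) holds, so $ER_n(M_n^c\setminus\DD)\leq EH_n\to0$ by Lemma \ref{tails} and Proposition \ref{corner}(a). Hence $R_n(\DD^c)-ER_n(\DD^c)\to0$ in $L_1$. The theorem follows from (\ref{decomp}) and Proposition \ref{diagonal}.
\end{pf}

\begin{pf}[Proof of Proposition \ref{bias}]
By (\ref{decomp}), the expression in (\ref{nobias}) equals $ER_n(M_n)+EH_n$, a sum of two nonnegative terms. The second tends to zero if and only if $\tau_\infty\to0$, by Proposition \ref{corner}(a). When it does, Corollary \ref{upper} and Proposition \ref{lower} show that the first tends to zero if and only if $\beta_1\to0$.
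\end{pf}

\begin{pf}[Proof of Corollary \ref{easy}]
Since $\beta_2\leq\beta_1$, it is enough to check that $\sigma^2<\infty$, $\tau_\infty\to0$ and $\beta_1\to0$.

In case (a), the integral condition means that $\sum_k\omega_k<\infty$. In particular $F,G\in\FF_{2p}$, which gives the first two properties. The third follows from (\ref{dom}), $\nu_0=0$ and dominated convergence.

In case (b), (\ref{weak}) gives $\omega_k\to0$ and $\tau_\infty\to0$. Suppose that $F^{-1}$ is the regular quantile function; otherwise exchange the roles of $x$ and $y$ below. On $\{\bar t\geq2^{-k-2}\}$ it is Lipschitz with constant $C2^{k+k/(2p)}$. If $(F(x),G(y))\in S_n$ and $F(x)\in I_k$, then $|x|,|y|\leq q_k$ and $x=F^{-1}(F(x))$. For fixed $y$, these $x$ therefore lie in a subinterval of $[-q_k,q_k]$ of length at most
$$\delta=C2^{k/(2p)}(2^k/n)^{1/2}.$$
With $\theta=\min(1,p-1)$, the integral of $h''(x-y)$ over such an interval is at most $C\delta^\theta q_k^{p-1-\theta}$. Integrating in $y$, we obtain
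$$b_k(S_n)\leq C2^{-k/2}q_k^{p-\theta}\delta^\theta\leq C\,\omega_k^{1-\theta/p}(2^k/n)^{\theta/2}.$$
Only the indices with $2^k\leq n$ contribute to $\beta_1(n)$. Since $\omega_k\to0$, it follows that $\beta_1\to0$.
\end{pf}

\end{document}
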